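\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tH}{\tilde H}
\newcommand{\tf}{\tilde f}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\title[Equilibrium states for derived from Anosov diffeomorphisms]
{Equilibrium states for derived from Anosov diffeomorphisms via homoclinic translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Crisostomo and Tahzibi on
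equilibrium states of partially hyperbolic diffeomorphisms of $\T^3$
homotopic to Anosov. The proof shows more: the second case of their
dichotomy never occurs, so every H\"older potential pulled back from the
linear part has exactly one equilibrium state. The main tool is a Steinhaus
property of Gibbs measures under homoclinic translations.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns uniqueness of equilibrium states for partially hyperbolic
diffeomorphisms of $\T^3$ with hyperbolic linear part. Crisostomo and Tahzibi
\cite{CT} obtained a dichotomy for these systems by disintegrating measures
along the center foliation. We prove their theorem, in a stronger form, by
translating measures on the torus instead.

\begin{definition}\label{def:ph}
A $C^1$ diffeomorphism $f$ of $\T^3$ is (absolutely) partially hyperbolic if
there is a continuous $Df$-invariant splitting into line bundles
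$E^s\oplus E^c\oplus E^u$ such that, for some Riemannian metric,
\begin{gather*}
\max\|Df|_{E^s}\|<\min\|Df|_{E^c}\|,\qquad
\max\|Df|_{E^c}\|<\min\|Df|_{E^u}\|,\\
\max\|Df|_{E^s}\|<1<\min\|Df|_{E^u}\|.
\end{gather*}
\end{definition}

The foliations tangent to $E^s$ and $E^u$ are denoted by $\F^s$ and $\F^u$.

\begin{definition}
An equilibrium state of $f$ for a continuous potential $\phi$ is an invariant
probability measure that maximizes $h_\eta(f)+\int\phi\,d\eta$ among all
invariant probability measures $\eta$.
\end{definition}

\begin{definition}
A partially hyperbolic diffeomorphism of $\T^3$ is derived from Anosov (DA)
if it is homotopic to a hyperbolic automorphism $A$ with three distinct
Lyapunov exponents $\lambda_1>\lambda_2>\lambda_3$. The corresponding
eigenlines in $\R^3$ are denoted by $E^u_A$, $E^c_A$, $E^s_A$.
\end{definition}

Replacing $f$ by $f^{-1}$ changes none of the statements below, so we assume
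$\lambda_2>0$. Then $E^{cu}_A=E^c_A\oplus E^u_A$ is the expanding plane of $A$.

Uniqueness of the measure of maximal entropy is due to Buzzi, Fisher,
Sambarino and V\'asquez \cite{BFSV} for Ma\~n\'e's examples and to Ures
\cite{Ures} for all DA diffeomorphisms. Climenhaga, Fisher and Thompson
\cite{CFT} treated H\"older potentials for Ma\~n\'e's examples under a
condition on the pressure.

\subsection{Preliminaries and statement of results}

Let $f$ be a DA diffeomorphism. By Franks \cite{Franks} there is a continuous
surjection $H:\T^3\to\T^3$, homotopic to the identity, with
$H\circ f=A\circ H$. Let $p:\R^3\to\T^3$ be the covering map and choose lifts
with $\tH\circ\tf=A\circ\tH$. The map $\tH-\mathrm{id}$ is $\Z^3$-periodic.
In particular it is bounded, and $p$ maps each fiber of $\tH$ bijectively onto
a fiber of $H$. Lifted foliations keep their names, and $d^\sigma$ is the
distance along the leaves of $\F^\sigma$.

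We use the following standard facts about DA diffeomorphisms.

\begin{theorem}\label{thm:background}
Let $f$ be a DA diffeomorphism.
\begin{itemize}
\item[(a)] \textup{(Brin, Burago, Ivanov \cite{BBI})} There are invariant
foliations $\F^c$ and $\F^{cs}$ tangent to $E^c$ and $E^s\oplus E^c$, and
$\F^{cs}$ is subfoliated by $\F^s$ and $\F^c$. In $\R^3$ the foliation $\F^u$
is quasi-isometric: there is $Q>0$ with $d^u(z,w)\le Q|z-w|+Q$ whenever
$w\in\F^u(z)$.
\item[(b)] \textup{(Hammerlindl \cite{Ham}, Ures \cite{Ures})} The map $\tH$
sends each center leaf onto a line parallel to $E^c_A$. Each fiber of $\tH$ is
a point or a compact interval in a center leaf.
\item[(c)] \textup{(Ures \cite{Ures}, by the Ledrappier--Walters formula)}
Every $f$-invariant probability measure $\eta$ satisfies
$h_\eta(f)=h_{H_*\eta}(A)$.
\end{itemize}
\end{theorem}

The nontrivial fibers of $H$ are called \emph{collapse intervals}. Their union
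\[
C=\{x\in\T^3:\ \#H^{-1}(H(x))>1\}
\]
is $f$-invariant and satisfies $C=H^{-1}(H(C))$. An invariant measure is
\emph{virtually hyperbolic} if some invariant set of full measure contains at
most one point of each center leaf. The main theorem of \cite{CT} is the
following.

\begin{theorem}[Crisostomo, Tahzibi {\cite[Theorem A]{CT}}]\label{thm:CT}
Let $f$ be a DA diffeomorphism, let $\psi:\T^3\to\R$ be H\"older continuous,
and let $\mu$ be an ergodic equilibrium state of $f$ for $\phi=\psi\circ H$.
\begin{itemize}
\item[1)] If $\mu(C)=0$, then $\mu$ is the only equilibrium state for $\phi$.
\item[2)] If $\mu(C)=1$, then $\mu$ is virtually hyperbolic and $\phi$ has
another equilibrium state.
\end{itemize}
\end{theorem}

Crisostomo and Tahzibi ask whether the second case can occur. It cannot, and
proving this is a shorter route to Theorem \ref{thm:CT} than analyzing that
case.

\begin{maintheorem}\label{thm:A}
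Let $f$ be a DA diffeomorphism and let $\nu$ be the equilibrium state of $A$
for a H\"older continuous potential $\psi$. Then $H(C)$ is a Borel set and
$\nu(H(C))=0$.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Let $f$, $\psi$ and $\nu$ be as in Theorem \ref{thm:A}. Then $f$ has exactly
one equilibrium state $\mu$ for $\phi=\psi\circ H$. It satisfies $\mu(C)=0$,
and $H$ is an isomorphism from $(f,\mu)$ to $(A,\nu)$.
\end{maintheorem}

Theorem \ref{thm:B} contains Theorem \ref{thm:CT}. It also contains the other
two main results of \cite{CT}: finiteness of the ergodic equilibrium states
when all of them are hyperbolic, and uniqueness when
$\sup\phi-\inf\phi<\lambda_2$. Neither hypothesis is needed.

Earlier arguments go through conditional measures on center leaves. A center
leaf of $A$ meets $H(C)$ in a countable set, which gives Theorem \ref{thm:A}
for $\psi=0$ by Fubini's theorem \cite{Ures}. Viana and Yang \cite{VY} showed
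that the center conditional measures have no atoms as soon as the entropy
exceeds $\lambda_1$. The proof of Theorem \ref{thm:CT} in \cite{CT}
disintegrates $\mu$ along collapse intervals and then counts atoms in a Markov
partition, following \cite{PTV}. Virtual hyperbolicity can also be obtained
from entropy along the center foliation \cite{VY,TZ}. For versions with
two-dimensional center, see \cite{ASV} and, under a low oscillation
hypothesis, \cite{PRV}.

Our proof uses no conditional measures. It compares two facts about
difference sets. A set of positive $\nu$-measure contains two points that
differ by $A^{-n}v$, for any homoclinic vector $v$ and all large $n$
(Section \ref{sec:translation}). On the other hand, nearby collapse intervals
of definite length are joined by an unstable arc followed by a stable arc, and
for a suitable $v$ this prevents their images from differing by $A^{-n}v$
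(Section \ref{sec:A}).

The ingredients of the first fact are classical. Quasi-invariance of Gibbs
states under the homoclinic relation goes back to Capocaccia \cite{Cap} and
Ruelle; see \cite{HR}, and \cite{KQ} for translations of $\T^2$. We include a
proof of the inequality we need. The passage to difference sets is the usual
proof of Steinhaus's theorem, as in \cite{Str}.

\section{Translation of measures}\label{sec:translation}

This section involves only the linear map $A$. Let $\|x\|$ be the distance
from $x\in\T^3$ to $0$, and let $\psi$ satisfy
$|\psi(x)-\psi(y)|\le M\|x-y\|^\alpha$. Fix a small $r>0$ and put
\[
B_N=\{y\in\T^3:\ \|A^ky\|<r\ \text{ for } |k|\le N\}.
\]
These are open neighborhoods of $0$, and $\diam B_N\to0$ because $A$ is
expansive. By linearity, $x+B_N$ is the two-sided Bowen ball around $x$.

The map $A$ has a unique equilibrium state $\nu$ for $\psi$, and $\nu$ has the
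Gibbs property (\cite{Bowen}, \cite[Section 20.3]{KH}). Written for two-sided
balls, using the invariance of $\nu$, this property says that there is $G\ge1$
such that for all $x$ and $N$
\begin{equation}\label{eq:gibbs}
G^{-1}\le
\frac{\nu(x+B_N)}{\exp\sum_{|k|\le N}\big(\psi(A^kx)-P\big)}\le G,
\end{equation}
where $P=h_\nu(A)+\int\psi\,d\nu$ is the pressure.

\begin{lemma}\label{lem:translation}
Let $u\in\T^3$ satisfy $S(u):=\sum_{k\in\Z}\|A^ku\|^\alpha<\infty$, and put
$c=G^{-2}e^{-MS(u)}$. Then $\nu(K+u)\ge c\,\nu(K)$ for every compact
$K\subset\T^3$.
\end{lemma}

\begin{proof}
The sums in \eqref{eq:gibbs} at $x$ and at $x+u$ differ by at most $MS(u)$, so
\[
\nu(x+u+B_N)\ge c\,\nu(x+B_N)\qquad\text{for all $x$ and $N$.}
\]
Multiply by a continuous function $g(x)\ge0$, integrate with respect to
volume, and divide by $\vol(B_N)$. By Fubini's theorem, the result is
\[
\int g_N(y-u)\,d\nu(y)\ge c\int g_N(y)\,d\nu(y),
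\]
where $g_N(y)$ is the average of $g$ over $y-B_N$. Since $g_N\to g$ uniformly,
the same inequality holds with $g$ in place of $g_N$. Now let $g$ decrease to
the indicator function of $K$.
\end{proof}

We call \emph{homoclinic vectors} the elements of
\[
\Delta=E^{cu}_A\cap(\Z^3+E^s_A).
\]
The stable line of the origin is dense in $\T^3$, that is, $\Z^3+E^s_A$ is
dense in $\R^3$. Projecting along $E^s_A$, we see that $\Delta$ is dense in
$E^{cu}_A$.

\begin{proposition}\label{prop:steinhaus}
Let $v\in\Delta$ and let $K\subset\T^3$ be compact with $\nu(K)>0$. Then $K$
meets $K+p(A^{-n}v)$ for all large $n$.
\end{proposition}

\begin{proof}
Put $u_n=p(A^{-n}v)$. Since $u_0$ lies in both $p(E^{cu}_A)$ and $p(E^s_A)$,
the points $A^ku_0$ tend to $0$ exponentially as $k\to\pm\infty$. Hence
$u_n\to0$ and $S(u_n)=S(u_0)<\infty$. By Lemma \ref{lem:translation},
$\nu(K+u_n)\ge c\,\nu(K)$ with $c>0$ independent of $n$.

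Choose an open set $U\supset K$ with $\nu(U\setminus K)<c\,\nu(K)$. For large
$n$ the set $K+u_n$ lies in $U$. Its measure is too large for it to lie in
$U\setminus K$, so it meets $K$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

We work in $\R^3$. If $w\in\F^s(z)$, the forward orbits of $z$ and $w$ are
asymptotic, so $A^n(\tH w-\tH z)\to0$ and therefore $\tH w-\tH z\in E^s_A$.
The same argument with backward orbits shows that
\[
\Gamma=\{\tH w-\tH z:\ z\in\R^3,\ w\in\F^u(z)\}
\]
is contained in $E^{cu}_A$. Since $\tf$ permutes the leaves of $\F^u$, we have
$A\Gamma=\Gamma$.

\begin{lemma}\label{lem:gamma}
There is a homoclinic vector $v\notin\Gamma$.
\end{lemma}

\begin{proof}
Since $\Delta$ is dense in $E^{cu}_A$, it is enough to show that $\Gamma$ is
closed and that $\Gamma\cap E^c_A=\{0\}$.

Suppose that $\tH w_k-\tH z_k$ converges, with $w_k\in\F^u(z_k)$. After
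integer translations we may assume $z_k\in[0,1]^3$. Since $\tH-\mathrm{id}$ is
bounded, so is $|w_k-z_k|$, and by quasi-isometry so is $d^u(z_k,w_k)$. Along
a subsequence, $z_k\to z$ and $w_k\to w\in\F^u(z)$. Thus $\Gamma$ is closed.

Now let $w\in\F^u(z)$ and $\tH w-\tH z\in E^c_A$. By Theorem
\ref{thm:background}(b), the leaf $\F^c(z)$ meets the fiber of $\tH$ through
$w$, and hence contains it. So $w\in\F^c(z)$. Put $a=\min\|Df|_{E^u}\|$ and
$b=\max\|Df|_{E^c}\|$. For some constant $Q'$ and all $n\ge0$,
\[
a^n d^u(z,w)\le Q|\tf^nz-\tf^nw|+Q\le Q'b^n d^c(z,w)+Q.
\]
As $a>\max\{b,1\}$, this forces $w=z$.
\end{proof}

Let $\F^c_\varepsilon(z)$ be the closed center interval of radius
$\varepsilon$ around $z$, and put
\[
C_\varepsilon=\{z\in\R^3:\ \tH\text{ is constant on }\F^c_\varepsilon(z)\}.
\]
This set is closed, because $\F^c_\varepsilon(z)$ depends continuously on $z$.

\begin{lemma}\label{lem:join}
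For each $\varepsilon>0$ there is $\delta>0$ such that
$\tH z'-\tH z\in\Gamma+E^s_A$ whenever $z,z'\in C_\varepsilon$ and
$|z-z'|<\delta$.
\end{lemma}

\begin{proof}
The foliations $\F^u$ and $\F^{cs}$ are uniformly transverse, and so are
$\F^s$ and $\F^c$ inside the leaves of $\F^{cs}$. Thus, if $\delta$ is small,
$\F^u(z)$ meets the local center-stable leaf of $z'$ at a point $w$ close to
$z'$, and $\F^s(w)$ meets $\F^c_\varepsilon(z')$ at a point $w'$. Since
$z'\in C_\varepsilon$, we have $\tH z'=\tH w'$. Hence
\[
\tH z'-\tH z=(\tH w-\tH z)+(\tH w'-\tH w)\in\Gamma+E^s_A.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The midpoint of a nontrivial fiber of $\tH$ lies in some $C_{1/k}$, so
\[
H(C)=\bigcup_{k\ge1}p\big(\tH(C_{1/k})\big).
\]
Fix $\varepsilon=1/k$ and take $\delta$ from Lemma \ref{lem:join}. The closed
set $C_\varepsilon$ is a countable union of compact sets $L$ with
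$\diam L<\delta$ and $\diam\tH(L)<1/2$. So $H(C)$ is a countable union of
compact sets of the form $K=p(\tH(L))$. In particular it is Borel, and it is
enough to prove that each such $K$ is $\nu$-null.

Suppose that $\nu(K)>0$, and take $v$ from Lemma \ref{lem:gamma}. By
Proposition \ref{prop:steinhaus} there are $z,z'\in L$ and $n$ such that
$|A^{-n}v|<1/2$ and
\[
\tH z'-\tH z-A^{-n}v\in\Z^3 .
\]
This integer vector has length less than $1$, so it is zero. Lemma
\ref{lem:join} now gives $A^{-n}v\in\Gamma+E^s_A$. Both $A^{-n}v$ and $\Gamma$
lie in $E^{cu}_A$, so $A^{-n}v\in\Gamma$. Then $v\in A^n\Gamma=\Gamma$,
contrary to the choice of $v$.
\end{proof}

\section{Proof of Theorems \ref{thm:B} and \ref{thm:CT}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The map $H$ restricts to a bijection
$\T^3\setminus C\to\T^3\setminus H(C)$ that conjugates $f$ to $A$. Its inverse
is continuous, by compactness of $\T^3$. By Theorem \ref{thm:A}, this inverse
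carries $\nu$ to an $f$-invariant probability measure $\mu$. Then $\mu(C)=0$,
and $H$ is an isomorphism from $(f,\mu)$ to $(A,\nu)$. Any probability measure
$\eta$ with $H_*\eta=\nu$ has $\eta(C)=\nu(H(C))=0$, so it equals $\mu$.

For every $f$-invariant probability measure $\eta$, Theorem
\ref{thm:background}(c) gives
\[
h_\eta(f)+\int\phi\,d\eta=h_{H_*\eta}(A)+\int\psi\,d(H_*\eta)\le P .
\]
Equality holds exactly when $H_*\eta=\nu$, that is, when $\eta=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CT}]
By Theorem \ref{thm:B}, the given measure $\mu$ is the only equilibrium state,
which proves item 1. By the same theorem $\mu(C)=0$, so the hypothesis of
item 2 is never satisfied and that item holds vacuously.
\end{proof}

\begin{remark}
The regularity of $\psi$ enters only through Section \ref{sec:translation}.
Mere continuity is not enough: as observed in \cite{CT}, there are continuous
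$\psi$ for which $\psi\circ H$ has an equilibrium state carried by $C$. The
conditional measures of such states are not studied here.
\end{remark}

\end{document}
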